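# The Tournament Principle at the Second Level of Bounded Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract**

The tournament principle says that every tournament has a dominating set of logarithmic size. Its place in the relativized bounded arithmetic hierarchy has been known only to within one level: it is provable in $T^3_2$ [Jeř09] and unprovable in $T^1_2$ and $S^2_2$ [Rii93, Nar26].

We prove that it is provable in $T^2_2$, which is therefore the least theory of the hierarchy that proves it. Beyond $S^2_2$, the proof uses only the weak pigeonhole principle for NP relations.

We also show that $T^2_2$ proves the approximate minimax theorem for succinct zero-sum games. Consequently, small dominating sets and nearly optimal strategies can be found by polynomial local search with an NP oracle.

## 1 Introduction

The observation that tournaments have small dominating sets goes back at least to Erdős [Erd63], and it recurs throughout complexity theory. For example, it is the combinatorial content of Ko's theorem that the P-selective sets have small circuits [Ko83]. Its bipartite and weighted forms underlie work on symmetric alternation [Cai07] and on succinct zero-sum games [LY94, FIKU08]. Krajíček asked whether it can be proved in bounded arithmetic. In its formal statement, $|N|$ is the binary length of $N$, and "$x$ beats $y$" means $x\ne y\wedge\alpha(x,y)$, for an oracle symbol $\alpha$.

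**Definition 1.1 ([Kra95, Section 12.1], see also [Nar26])** *TOUR is the following sentence. For all $N$, if of every two distinct numbers below $N$ exactly one beats the other, then there is a list $D$ of numbers below $N$ such that*

1. *$D$ has at most $|N|+1$ entries, and*
2. *every $x<N$ belongs to $D$ or is beaten by a member of $D$.*

The tournament is thus exponentially large, while $D$ is short enough to write down. The usual proof repeatedly picks a vertex that beats about half of the vertices not yet dominated. Both finding that vertex and measuring progress require counting, which bounded arithmetic cannot do exactly.

Jeřábek [Jeř09] answered Krajíček's question by developing approximate counting by hashing. His proof takes place in the theory now called $\mathrm{APC}_2$, which is contained in $T^3_2$. In the other direction, TOUR implies that every finite linear order has a least element, so by a theorem of Riis [Rii93] it is unprovable in $T^1_2$ and $S^2_2$. The latter principle has an easy proof in $T^2_2$, but that proof depends on transitivity. More recent work has compared $\mathrm{APC}_2$ with $T^2_2$ [BKT14, KT22] and TOUR with the least-element principle [Nar26]. To our knowledge, $T^3_2$ has remained the best upper bound for TOUR within the hierarchy.

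In this paper, we show that $T^2_2$ proves TOUR. Like Jeřábek, we certify that a set is small by exhibiting a hash function, an idea due to Sipser [Sip83]. The difference lies in how the hash functions are obtained. Jeřábek applies the weak pigeonhole principle to $\mathrm{P}^{\mathrm{NP}}$ functions, whose computations use negative answers from the NP oracle. All our encodings can be checked from positive witnesses alone, and for such encodings the weak pigeonhole principle is available one level lower.

Section 3 shows how to split all the buckets of a hash function into nearly equal parts. Section 4 shows how to merge buckets again while dominating a fixed fraction of each, and obtains dominating sets of polylogarithmic size. Section 5 derives the minimax theorem. Section 6 recovers the bound $|N|+1$ and gives the consequences for search problems.

## 2 Definitions

All theories and formula classes are relativized, and we omit $\alpha$ from their names. The language has a symbol for each function computable in polynomial time with oracle $\alpha$, and the base theory is PV. The $\Sigma^b_i$ and $\Pi^b_i$ formulas correspond to level $i$ of the polynomial hierarchy. Formulas may contain parameters. The theory $T^i_2$ has induction for $\Sigma^b_i$ formulas, and $S^i_2$ has length induction (LIND) for them. Thus
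$$S^1_2\subseteq T^1_2\subseteq S^2_2\subseteq T^2_2\subseteq S^3_2\subseteq T^3_2 .$$

The following facts are standard.

**Fact 2.1 ([Bus86, Bus90], see also [Kra95])**

1. *In $S^1_2$, witnesses for a sharply bounded conjunction of $\Sigma^b_1$ statements can be collected into one list. Hence $\Sigma^b_1$ is closed under sharply bounded quantifiers. Also, $S^1_2$ proves the length-maximization principle for $\Sigma^b_1$ formulas.*
2. *$S^2_2$ proves $\Pi^b_2$-LIND.*
3. *For $i\ge1$, every $\forall\Sigma^b_{i+1}$ theorem of $S^{i+1}_2$ is a theorem of $T^i_2$.*

A number is *small* if it is the length of some number. Small numbers are closed under polynomials. A *list* is a coded sequence, so its length is small. Counting within lists and rational arithmetic over lists are exact in PV. When we say that a definable set has at most $K$ elements, for small $K$, we mean that no list consists of $K+1$ distinct elements of it. We write $\oplus$ for bitwise exclusive or.

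**Definition 2.2** *A relation between "pigeons" and "holes" is an* encoding *if every pigeon is related to some hole and no hole is related to two pigeons. WPHP is the scheme stating that no $\Sigma^b_1$ relation is an encoding of $\{0,1\}^{r+1}$ into $\{0,1\}^r$. We write $\mathcal T$ for $S^2_2+\mathrm{WPHP}$.*

A pigeon may be related to many holes. By padding, WPHP excludes $\Sigma^b_1$ encodings of all strings of one length by strings of a smaller length. It also excludes $\Sigma^b_1$ encodings of $[0,P)$ into $[0,H)$ when $P>4H$: for $H\geq1$, choose $r$ with $H\le 2^r<2H$.

**Fact 2.3 ([PWW88, MPW02])** *$T^2_2$ proves WPHP. Hence $\mathcal T\subseteq T^2_2$.*

It matters here that the relation may be $\Sigma^b_1$, so we reproduce the proof in Appendix A.

**Definition 2.4** *A* hash *is a Boolean circuit $h$ with $n$ inputs and no oracle gates. Its* load *on a set $U\subseteq\{0,1\}^n$ is at most $K$ if each bucket $\{x\in U\mid h(x)=z\}$ has at most $K$ elements.*

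If $U$ is $\Sigma^b_1$ and $K$ is small, this is a $\Pi^b_1$ statement about $h$.

We need two elementary observations. Their proofs are available in $S^1_2$.

**Fact 2.5**

1. *A set of $s$ positions in a list of length $s2^e$ can be described by $s(e+2)$ bits.*
2. *For small $b\ge1$, a positive integer below $2^b$ is not divisible by all of $1,\dots,2b$.*

For part 1, cut the list into $s$ blocks of length $2^e$. Write the number of chosen positions in each block in unary, using $2s$ bits in all, and then write the $s$ offsets. Part 2 is Chebyshev's bound: $\binom{2b}{b}\ge2^b$, and every prime power dividing $\binom{2b}{b}$ is at most $2b$.

**Every numbered statement in Sections 3–5 is asserted to be provable in $\mathcal T$, and its proof takes place in $\mathcal T$.** Throughout, $n\ge1$ is small, and "polynomial" refers to a fixed standard polynomial.

## 3 Crowded Holes and Balanced Colorings

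We first show that a hole can be forced to receive many pigeons.

**Proposition 3.1** *Let $\rho$ be $\Sigma^b_1$ and let $2^\lambda$ be small. If every $t\in\{0,1\}^{\lambda(n+1)}$ has some $z\in\{0,1\}^n$ with $\rho(t,z)$, then some $z$ satisfies $\rho(t,z)$ for $2^\lambda$ distinct strings $t$.*

**Proof:** We prove the following $\Pi^b_2$ statement by LIND on $j\le\lambda$. For each string $p$ of length $(\lambda-j)(n+1)$, there are a $z$ and a list of $2^j$ distinct extensions $t$ of $p$ that all satisfy $\rho(t,z)$.

The case $j=0$ is the hypothesis. For the step, fix $p$ of length $(\lambda-j-1)(n+1)$. Relate $v\in\{0,1\}^{n+1}$ to $z$ if $2^j$ distinct extensions $t$ of $pv$ satisfy $\rho(t,z)$. This relation is $\Sigma^b_1$, and by the induction hypothesis every $v$ is related to some $z$. By WPHP, two distinct strings $v,v'$ are related to the same $z$. Their lists are disjoint, and together they give $2^{j+1}$ extensions of $p$. ❑

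For the rest of this section, let $k\ge4$ be such that $2^k$ is small, and put
$$\lambda=k+|n|,\qquad L=2^\lambda,\qquad \ell=\lambda(n+1),\qquad K_0=\ell+k,\qquad K=2^{k-4}K_0. \tag{1}$$
These numbers are polynomially bounded in $n$ and $2^k$, and $Kn<LK_0$.

We next construct a family of colorings, few of which can be unbalanced on any one short list. This is a version of the probabilistic construction of two-source extractors [CG88]. To describe the family succinctly, we add up table entries in such a way that each relevant input has an entry of its own, as in Siegel's hashing scheme [Sie04].

**Proposition 3.2** *There is a family of maps $c_t:\{0,1\}^n\to\{0,1\}^k$, indexed by $t\in\{0,1\}^\ell$, with the following properties.*

1. *One circuit, of size polynomial in $n$ and $2^k$, computes $c_t(x)$ from $t$ and $x$.*
2. *There do not exist a list $X$ of $K$ strings and $L$ distinct indices $t$ such that each of these $c_t$ is constant on some $K_0$ distinct strings from $X$.*

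**Proof:** Let $d=LK_0$ and $b=d(\ell+n)$. A *table* $R$ assigns $k$ bits to each entry $(j,a)$, where $1\le j\le2b$ and $0\le a<j$. Let $B$ be the number of bits in a table. Reading $u\in\{0,1\}^{\ell+n}$ as a number, define
$$T_R(u)=\bigoplus_{j=1}^{2b}R(j,\,u\bmod j),\qquad c_t(x)=T_R(tx).$$
Part 1 holds for every $R$.

Consider distinct strings $u_1,\dots,u_d$. The product of the absolute differences between $u_i$ and the other strings is positive and below $2^b$. By Fact 2.5, some $j\le2b$ does not divide this product; take the least such $j$. The entry $(j,u_i\bmod j)$ is then used by $u_i$ and by no other string in the list. Call it the *private entry* of $u_i$. The table is determined by the list, the values $T_R(u_i)$, and the contents of the entries that are not private.

Suppose that part 2 fails for every table. A failure for $R$ supplies $d$ distinct strings $tx$, namely $K_0$ for each of the $L$ indices $t$. Describe $R$ by giving

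- the list $X$, in $Kn$ bits;
- the indices and the constant color of each, in $L(\ell+k)=LK_0$ bits;
- for each index, the $K_0$ relevant positions of $X$, in $LK_0(k-2)$ bits altogether, by Fact 2.5;
- the contents of the entries that are not private, in $B-LK_0k$ bits.

The total is $B+Kn-LK_0<B$. Whether a string is such a description of $R$ can be checked in polynomial time, and a description determines $R$. This contradicts WPHP. ❑

Together, the two propositions let us split every bucket of a hash into $2^k$ parts, each at most 16 times as large as its fair share of the load bound.

**Corollary 3.3** *Let $U\subseteq\{0,1\}^n$ be $\Sigma^b_1$. Let $h$ be a hash with at most $n$ outputs and load at most $K$ on $U$. There is a circuit $c$ with $k$ outputs, of size polynomial in $n$ and $2^k$, such that $x\mapsto(h(x),c(x))$ has load at most $K_0$ on $U$.*

**Proof:** Pad the values of $h$ to length $n$. Let $\rho(t,z)$ say that $c_t$ is constant on some $K_0$ distinct elements $x\in U$ with $h(x)=z$. This is $\Sigma^b_1$.

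If no $c_t$ is as required, then every $t$ has some $z$ with $\rho(t,z)$. By Proposition 3.1, one $z$ serves $L$ distinct indices $t$. Collect the witnesses for these indices. They all lie in one bucket of $h$, so at most $K$ distinct strings occur among them. Padded to length $K$, the list of these strings violates Proposition 3.2. ❑

## 4 Rehashing Yields Small Dominating Sets

Let $V\subseteq\{0,1\}^n$ be a $\Sigma^b_1$ set. Let $\succ$ be a $\Sigma^b_1$ relation that is *asymmetric* on $V$, meaning that $x\succ y$ and $y\succ x$ never both hold. In particular, $x\succ x$ never holds. For a list $D$ of elements of $V$, define the $\Sigma^b_1$ set
$$U_D=\{x\in V\mid x\succ d\text{ for every }d\text{ in }D\}.$$
In a tournament, this is the set of vertices that $D$ fails to dominate. We write $DE$ for the concatenation of two lists.

**Theorem 4.1** *There is a list $D$ of at most $P(n)$ elements of $V$ such that $U_D=\emptyset$. The polynomial $P$ does not depend on $V$ or $\succ$.*

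The following lemma replaces the averaging step of the usual proof. Merging buckets in groups of $M$ normally multiplies the load bound by $M$. The lemma saves a constant factor by lengthening $D$.

**Lemma 4.2** *Let $M=2^m$ and $J\ge1$ be small, with $M\ge32$ and $M>8r$. Suppose that a hash*
$$x\mapsto(g(x),c(x))\in\{0,1\}^r\times\{0,1\}^m$$
*has load at most $J$ on $U_D$. Then there are a list $E$ of at most $MJ$ elements of $V$ and a sequence $a=(a_i)_{i<M}$ of $r$-bit strings such that the hash*
$$h_a(x)=g(x)\oplus a_{c(x)}$$
*has load at most $\frac{31}{32}MJ$ on $U_{DE}$.*

**Proof:** Define the *cells*
$$C(y,i)=\{x\in U_D\mid g(x)=y\wedge c(x)=i\}.$$
Each has at most $J$ elements. The bucket of $z$ under $h_a$, within $U_D$, is the union of the $M$ cells $C(z\oplus a_i,i)$.

Write $y\lhd_i y'$ if there are lists $Y$ from $C(y,i)$ and $Y'$ from $C(y',i)$, each of more than $J/2$ distinct strings, such that $x'\succ x$ for all $x$ in $Y$ and $x'$ in $Y'$. This relation is $\Sigma^b_1$.

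It is also asymmetric. Any two lists of more than $J/2$ distinct strings from the same cell have a common entry. So witnesses for both $y\lhd_i y'$ and $y'\lhd_i y$ would give $x\in C(y,i)$ and $x'\in C(y',i)$ with $x'\succ x$ and $x\succ x'$.

Suppose that the lemma fails. We claim that for all sequences $a,a'$ there are strings $z,z'$ and a set $I$ of exactly $M/8$ indices such that
$$z\oplus a_i\ \lhd_i\ z'\oplus a'_i\qquad\text{for all }i\notin I. \tag{2}$$

Apply the failure first to the empty list and $a$. This gives a string $z$ and a list $E$ of $\frac{31}{32}MJ+1\le MJ$ distinct elements of $U_D$ on which $h_a$ equals $z$. Apply it next to $E$ and $a'$. This gives a string $z'$ and a list $E'$ of $\frac{31}{32}MJ+1$ distinct elements of $U_{DE}$ on which $h_{a'}$ equals $z'$. Every entry of $E'$ stands in the relation $\succ$ to every entry of $E$.

If $q$ of the cells $C(z\oplus a_i,i)$ contain at most $J/2$ entries of $E$, then $E$ has length at most $MJ-qJ/2$. Hence $q<M/16$. The same holds for $E'$ and its cells. Fewer than $M/8$ indices are therefore exceptional for one of the two lists, and we may enlarge the set of these indices to $I$. This proves the claim.

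We now use the order within the pairs in (2) to store information. A pigeon is a triple $(a,a',\sigma)$ with $\sigma\in\{0,1\}^M$, so it has $2rM+M$ bits. For each choice of $z,z',I$ satisfying (2), relate this pigeon to the hole consisting of

- $z$ and $z'$;
- for each $i<M$, the strings $z\oplus a_i$ and $z'\oplus a'_i$, in this order if $\sigma_i=0$ and in the opposite order if $\sigma_i=1$;
- the set $I$, in $5M/8$ bits by Fact 2.5;
- the bits $\sigma_i$ for $i\in I$.

A hole has $2r+2rM+3M/4<2rM+M$ bits. The relation is $\Sigma^b_1$, and by the claim every pigeon has a hole.

Suppose that two pigeons share a hole. Their strings $\sigma$ agree on $I$. If they differed at some $i\notin I$, and $(y,y')$ were the $i$th pair in the hole, then (2) would give $y\lhd_i y'$ for one pigeon and $y'\lhd_i y$ for the other. So they have the same $\sigma$. The hole and $\sigma$ determine $a$ and $a'$, so the pigeons are equal. This contradicts WPHP. ❑

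Splitting buckets loses a factor of 16, however many parts are made. Each merge gains a factor of $31/32$. So one split followed by sufficiently many merges makes progress.

**Proof of Theorem 4.1:** Let $m\ge5$ be least such that $M=2^m>8(n+160m)$. Then $M=O(n)$. Put $k=160m$, and define $K_0$ and $K$ by (1). Since $2^k=M^{160}$, both are polynomially bounded in $n$.

Suppose that $h$ has $r$ outputs, where $1\le r\le n$, and has load at most $K$ on $U_D$. We construct a longer list, and a hash with $r-1$ outputs that has load at most $K$ on the corresponding set.

First apply Corollary 3.3, obtaining a hash with $r+160m$ outputs and load at most $K_0$ on $U_D$. Then apply Lemma 4.2 a total of 160 times, each time letting the last $m$ output bits play the role of $c$. The choice of $m$ ensures that the lemma applies. The result is a list $D'$ extending $D$ and a hash with $r$ outputs whose load on $U_{D'}$ is at most
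$$\Bigl(\frac{31}{32}\Bigr)^{160}2^kK_0\ \le\ \frac{2^kK_0}{32}\ =\ \frac K2.$$
Here we used $(31/32)^{32}<1/2$. Finally, discard one output bit. This at most doubles the load.

These operations add at most $Q(n)$ entries to the list and at most $Q(n)$ gates to the hash, for a fixed polynomial $Q$. The number of added gates does not depend on the size of $h$, since the new gates read only $x$ and outputs already computed. We may assume that the identity hash has size at most $Q(n)$.

Consider the following $\Sigma^b_2$ statement about $j\le n$.

> There are a list $D$ of at most $jQ(n)$ elements of $V$ and a hash with $n-j$ outputs, of size at most $(j+1)Q(n)$, whose load on $U_D$ is at most $K$.

For $j=0$ it holds by the empty list and the identity hash. We have just proved the induction step. By $\Sigma^b_2$-LIND it holds for $j=n$, where it says that $U_D$ has at most $K$ elements.

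By length maximization, there is a longest list $E$ of distinct elements of $U_D$. An element of $U_{DE}$ would belong to $U_D$ and, since $x\succ x$ never holds, would be absent from $E$. So $U_{DE}=\emptyset$, and $DE$ has length at most $nQ(n)+K$. ❑

The polynomial $P$ has a large degree. This is harmless, because its logarithm is all that affects the number of rounds in the next proof.

## 5 Domination Yields the Minimax Theorem

Zero-sum games have nearly optimal strategies of small support [Alt94, LY94]. We now derive this fact from Theorem 4.1, beginning with symmetric games.

**Theorem 5.1** *Let $V\subseteq\{0,1\}^n$ be a nonempty polynomial-time set, and let $e\ge1$ be small. Let $g:V\times V\to\{-1,0,1\}$ be a polynomial-time function with $g(x,y)=-g(y,x)$. Then there is a nonempty list $y_1,\dots,y_s$ from $V$, of length polynomial in $n$ and $e$, such that*
$$\sum_{i=1}^s g(x,y_i)\le \frac se\qquad\text{for all }x\in V.$$

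**Corollary 5.2** *Let $X,Y\subseteq\{0,1\}^n$ be nonempty polynomial-time sets, let $A:X\times Y\to\{0,1\}$ be a polynomial-time function, and let $e\ge1$ be small. There are lists $x_1,\dots,x_s$ from $X$ and $y_1,\dots,y_s$ from $Y$, with $s\geq1$ polynomial in $n$ and $e$, such that*
$$\frac1s\sum_iA(x,y_i)\le\frac1s\sum_iA(x_i,y)+\frac1e\qquad\text{for all }x\in X,\ y\in Y.$$

The corollary follows by taking $V=X\times Y$ and $g((x,y),(x',y'))=A(x,y')-A(x',y)$.

To prove the theorem, we use Theorem 4.1 to pass to an explicit list of strategies. We then run the multiplicative weights method [FS99] on that list.

**Proof of Theorem 5.1:** Choose a small $\tau=O(n+e)$ such that $t=16e^2\tau$ satisfies $2^\tau>tP(nt)$. For $t$-tuples $\bar x,\bar y\in V^t$, define
$$\bar x\succ\bar y\iff\sum_{i,j}g(x_i,y_j)>0.$$
This relation is asymmetric. By Theorem 4.1 there is a list $D$ of at most $P(nt)$ tuples such that no tuple stands in the relation $\succ$ to all of them. The list is nonempty because $V$ is. Let $v_1,\dots,v_p$ list all components of all tuples in $D$. Then $1\le p<2^\tau$.

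Suppose that no list of length at most $(2e+1)p$ satisfies the theorem. We claim that for all positive rational weights $w_1,\dots,w_p$, with sum $W$, some $x\in V$ satisfies
$$\sum_i w_i\,g(x,v_i)\ge\frac W{2e}. \tag{3}$$
Form the list in which $v_i$ is repeated $\lceil 2ep\,w_i/W\rceil$ times. Its length is between $2ep$ and $(2e+1)p$. By assumption, some $x$ has total payoff greater than $2p$ against it. Rounding changed this total by less than $p$, so $(2ep/W)\sum_iw_ig(x,v_i)>p$. This gives (3).

Let $\eta=1/(4e)$, and start with all weights equal to 1. In round $j=1,\dots,t$, choose $x_j$ satisfying (3) for the current weights, and multiply each $w_i$ by $1-\eta g(x_j,v_i)$. Such a sequence $\bar x$ exists by $\Sigma^b_1$-LIND, since the weights have polynomial length.

By (3), each round multiplies the total weight by at most $1-2\eta^2\le(1-\eta^2)^2$. Also, $(1-\eta^2)^{16e^2}\le1/2$. The final total weight is therefore at most
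$$p(1-\eta^2)^{2t}\le p\,2^{-\tau}(1-\eta^2)^t<(1-\eta^2)^t.$$

Suppose that $\sum_jg(x_j,v_i)\le0$ for some $i$. Then each factor $1-\eta$ of the final $w_i$ can be paired with its own factor $1+\eta$. This gives $w_i\ge(1-\eta^2)^t$, which exceeds the total weight.

So $\sum_jg(x_j,v_i)>0$ for every $i$. It follows that $\bar x\succ\bar y$ for every tuple $\bar y$ in $D$, contrary to the choice of $D$. ❑

As one application, we obtain the anticheckers of Lipton and Young [LY94]. The function $f$ below may query the oracle, and the circuits may not.

**Corollary 5.3** *Let $f:\{0,1\}^n\to\{0,1\}$ be a polynomial-time function, and let $u\ge n$ and $e\ge1$ be small. At least one of the following holds, with "polynomially many" referring to $u$ and $e$.*

1. *The function $f$ is the majority of polynomially many circuits of size at most $u$.*
2. *There is a nonempty list of polynomially many inputs on which every circuit of size at most $u$ agrees with $f$ on at most a $1/2+1/e$ fraction.*

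**Proof:** Apply Corollary 5.2 with circuits as $X$, inputs as $Y$, and $A$ recording whether the circuit agrees with $f$ on the input. If the majority of the circuits $x_i$ does not compute $f$, then at most half of them are correct on some input $y$. The inputs $y_i$ then satisfy part 2. ❑

## 6 Where Does the Tournament Principle Lie?

The following bounds were known.

**Theorem 6.1**

1. [Jeř09] *$T^3_2$ proves TOUR.*
2. [Rii93, Nar26] *Neither $T^1_2$ nor $S^2_2$ proves TOUR.*

The two assertions in part 2 are equivalent by Fact 2.1, since TOUR is $\forall\Sigma^b_2$. We can now close the gap.

**Theorem 6.2** *$\mathcal T$ proves TOUR.*

**Corollary 6.3** *$T^2_2$ is the least of the theories $S^i_2$ and $T^i_2$ that proves TOUR.*

**Proof of Theorem 6.2:** Work in $\mathcal T$. The case $N=0$ is trivial, so let $N\ge1$, $n=|N|$, and $k=n+1$. Let $g(x,y)$ be $1$ if $x$ beats $y$, $-1$ if $y$ beats $x$, and $0$ if $x=y$.

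Apply Theorem 5.1 to $V=[0,N)$ with $e=4k$, obtaining $y_1,\dots,y_s$. If $x$ beats $a$ entries of this list and loses to $b$ entries, then $a-b\le s/e$ and $a+b\le s$. So each vertex beats at most
$$q=\Bigl\lfloor\Bigl(1+\frac1{4k}\Bigr)\frac s2\Bigr\rfloor$$
entries.

Suppose that there is no dominating list of length $k$. Then for each of the $s^k$ sequences of $k$ positions in the list, some vertex $x$ beats all the corresponding entries. Describe the sequence by $x$ and by the rank of each of its positions among the positions whose entries $x$ beats. The description determines the sequence, and the number of possible descriptions is
$$Nq^k<2^{n-k}\Bigl(1+\frac1{4k}\Bigr)^ks^k\le\frac12\cdot\frac43\,s^k=\frac23\,s^k.$$

Describing four sequences at once gives a polynomial-time relation that encodes $[0,s^{4k})$ into $[0,(Nq^k)^4)$. Since $(2/3)^4<1/4$, this contradicts WPHP. ❑

The use of NP relations in WPHP cannot simply be dropped. The least member of a dominating set of a linear order is its least element. The least-element principle is unprovable in $T^1_2$ together with either the injective [BKT14] or the surjective [AT14] weak pigeonhole principle for polynomial-time functions. So TOUR is unprovable in those theories as well.

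Our results have computational consequences through two witnessing theorems. First, if $T^2_2$ proves $\forall x\exists y\le t(x)\,\varphi(x,y)$ with $\varphi\in\Pi^b_1$, then witnesses can be extracted from the local optima of a polynomial local search problem with an NP oracle [BK94, CK98]. Second, if $\varphi$ is a polynomial-time relation, then the search problem reduces to colored polynomial local search, CPLS [KST07]. Both theorems relativize, so we obtain the following.

**Corollary 6.4** *The following hold relative to every oracle.*

1. *Finding a dominating set of at most $n+2$ vertices in a succinct tournament on $\{0,1\}^n$ reduces to $\mathrm{PLS}^{\mathrm{NP}}$.*
2. *Finding strategies within $1/e$ of optimal in a succinct zero-sum game with Boolean payoffs, for $e$ given in unary, reduces to $\mathrm{PLS}^{\mathrm{NP}}$.*
3. *Given a succinct tournament on $\{0,1\}^n$ and a circuit that purports to name an undominated vertex for each list of at most $n+2$ vertices, finding a list on which the circuit errs reduces to CPLS.*

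Part 2 may be compared with the $\mathrm{ZPP}^{\mathrm{NP}}$ algorithm for the same problem due to Fortnow, Impagliazzo, Kabanets, and Umans [FIKU08].

Two questions remain about the strength of TOUR below $T^2_2$. Does TOUR, taken as a scheme over all polynomial-time relations, imply WPHP over $S^2_2$? And is it strictly stronger than the corresponding least-element scheme, as a conjecture of Narusevych [Nar26] would imply?

## A The Weak Pigeonhole Principle for NP Relations

This appendix proves Fact 2.3 by the argument of Maciel, Pitassi, and Woods [MPW02]. Each instance of WPHP is $\forall\Sigma^b_2$, so by Fact 2.1 we may work in $S^3_2$.

**Proof of Fact 2.3:** Suppose that $\rho$ is a $\Sigma^b_1$ encoding of $\{0,1\}^{r+1}$ into $A=\{0,1\}^r$. Clearly $r\ge1$.

For $a,b,v\in A$, let $F(ab,v)$ say that there are $c_0,\dots,c_r\in A$ with $c_0=a$, $c_r=v$, and $\rho(c_{i-1}b_i,c_i)$ for $1\le i\le r$. Here $b_i$ is the $i$th bit of $b$. By $\Sigma^b_1$-LIND, every $ab$ is related to some $v$. Following two witnessing sequences backward shows that $v$ determines $ab$. So $F$ is a $\Sigma^b_1$ encoding of $A\times A$ into $A$.

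Let $s=(s_1,\dots,s_j)$ be a sequence over $A\cup\{*\}$ with $j\le r$. Let $\pi_s$ be the $j$-bit string whose $i$th bit is 1 exactly when $s_i=*$. For $u\in A$ and $c\in\{0,1\}^{r-j}$, let $G_s(u,c)$ say that there are $u_0,\dots,u_j\in A$ with $u_j=u$ and $u_0=\pi_sc$ such that, for $1\le i\le j$,

- $F(s_iu_i,u_{i-1})$ holds if $s_i\in A$, and
- $F(u_ib,u_{i-1})$ holds for some $b\in A$ if $s_i=*$.

This is $\Sigma^b_1$ uniformly in $s$. Call $s$ *total* if every $u$ has some $c$ with $G_s(u,c)$. The empty sequence is total.

Suppose that $s$ is total and has length $j<r$. Call $c$ a *value* of $(a,b)$ if $F(ab,v)$ and $G_s(v,c)$ hold for some $v$. Every pair has a value.

**Case 1 [For some $a$, every pair $(a,b)$ has a value beginning with 0]:** Then $s$ extended by $a$ is total.

**Case 2 [Otherwise]:** For every $a$, some pair $(a,b)$ has a value beginning with 1. Then $s$ extended by $*$ is total.

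By $\Sigma^b_3$-LIND there is a total sequence $s$ of length $r$. The witnessing sequences for $u=0^r$ and $u=1^r$ both have $u_0=\pi_s$. Since $F$ is an encoding, they agree at $u_1,\dots,u_r$ in turn. Hence $0^r=1^r$, a contradiction. ❑
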